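\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Gibbs measures for fractional $P(\phi)_1$-processes]
{Classification of Gibbs measures for fractional $P(\phi)_1$-processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

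\begin{abstract}
We determine all Gibbs measures on two-sided c\`adl\`ag path space for a rotationally invariant stable process under an arbitrary Kato-decomposable potential. There is exactly one if the fractional Schr\"odinger operator has a ground state, and none otherwise. No intrinsic ultracontractivity, spectral gap or restriction on the paths is needed. The result holds for a class of L\'evy processes with the direct jump property, and we show by an example that it can fail without this property. The main tool is a backward Harnack inequality for Feynman-Kac kernels which is uniform in the positive part of the potential.
\end{abstract}

\maketitle

\section{Introduction}

By the Feynman-Kac formula, a Schr\"odinger operator gives rise to a one-dimensional model of statistical mechanics. Its configurations are the paths of a random process, and its energy is the integral of the potential along a path. Since the spins are unbounded, such a model may have many Gibbs measures. For Brownian motion this happens already with the harmonic potential \cite{BPP,Cox}, and conditions for uniqueness were found by Betz and L\H{o}rinczi \cite{BL}.

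In \cite{KL12} Kaleta and L\H{o}rinczi developed this theory for the operators
\begin{equation}\label{eq:frac}
H=(-\Delta)^{\alpha/2}+V,\qquad 0<\alpha<2,
\end{equation}
with Kato-decomposable $V$. They assumed that $\lambda_0=\inf\Spec H$ is an isolated eigenvalue, with ground state $\varphi_0$ and spectral gap $\Lambda$, constructed the fractional $P(\phi)_1$-measure $\mu$, and showed that it is a Gibbs measure. Their main uniqueness theorem \cite[Th.~5.5]{KL12} states that $\mu$ is the only Gibbs measure if $e^{-tH}$ is asymptotically intrinsically ultracontractive (AIUC), that is, if for some $t$ its kernel is bounded by $C\varphi_0(x)\varphi_0(y)$. For regular potentials this amounts to $V(x)\ge c\log|x|$ at infinity. Without AIUC, and for $\varphi_0\in L^1$, they obtained uniqueness only among measures carried by the paths for which $e^{-\Lambda|N|}/\varphi_0(\omega(N))\to0$ as $|N|\to\infty$ \cite[Th.~5.6]{KL12}. Uniqueness on the full path space was left open even for a potential well \cite[Ex.~5.2]{KL12}.

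Intrinsic ultracontractivity has since been studied for wide classes of jump processes \cite{KL15,CW}. For regular confining potentials outside the AIUC regime, Kaleta and Schilling obtained sharp heat kernel bounds \cite{KS20} and results on quasi-ergodicity and quasi-stationary measures \cite{KS23}. These works concern compact semigroups. To our knowledge, the two uniqueness theorems of \cite{KL12} have remained the best ones for Gibbs measures associated with \eqref{eq:frac}.

Our aim is to settle both existence and uniqueness. We prove (Theorem \ref{th:main}) that for \emph{every} Kato-decomposable potential
\begin{equation}\label{eq:dich}
\{\text{Gibbs measures for }V\}=
\begin{cases}
\{\mu\} & \text{if $\lambda_0$ is an eigenvalue of $H$},\\
\emptyset & \text{otherwise}.
\end{cases}
\end{equation}
The potential need not grow, $\lambda_0$ need not be isolated, and $\varphi_0$ need not be integrable. The theorem holds for a class of L\'evy processes with the direct jump property, which also contains relativistic stable processes and many jump-diffusions. We further show that the only effect that boundary conditions can have in the infinite volume limit is a loss of mass (Theorem \ref{th:limit}). The direct jump property cannot be omitted. For one-dimensional jump-diffusions with L\'evy density $e^{-|z|}(1+|z|)^{-\gamma}$, \eqref{eq:dich} holds for all potentials when $\gamma>1$, and fails for some potential when $0\le\gamma<1$ (Theorem \ref{th:sharp}).

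The proof has two parts. First we show that the kernel of $e^{-tH}$ satisfies $u(t,x,y)\le Ku(s,x,y)$ for $s<t$, with $K$ independent of $x$, $y$ and $V_+$ (Theorem \ref{th:harnack}). For non-local equations without a potential, Harnack inequalities that ignore the direction of time are known \cite{BSV,LW}. The point here is that $V_+$ may be arbitrarily large and irregular. Next we show that such an inequality makes the densities of any Gibbs measure convex under time shifts. Since their integrals are constant, the measure is shift invariant, and it can then be identified (Theorem \ref{th:criterion}).

The second part draws on two earlier lines of work. The use of a comparison in time to write positive ancient solutions of heat equations as mixtures of exponentials is familiar from Kor\'anyi and Taylor \cite{KT} and Lin and Zhang \cite{LZ}; see also Widder \cite{Wid}. Shift invariant Markov fields on $\Z$ were classified by Kesten \cite{Kes} for countable state spaces, and studied by Papangelou \cite{Pap} for continuous ones. For countable state spaces shift invariance is known to be automatic under a uniform lower bound on the return weights \cite[Ch.~11]{Geo}. That condition is a counterpart of the inequality in the opposite direction of time, which our criterion also covers.

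In Section 2 we describe the processes, the potentials and the Gibbs measures. The Harnack inequality is proved in Section 3. Section 4 contains the classification, the infinite volume limits and examples. In Section 5 we construct non-stationary Gibbs measures for processes without the direct jump property.

\section{Preliminaries}

\subsection{L\'evy processes and their bridges}

Let $(X_t)_{t\ge0}$ be a symmetric L\'evy process in $\R^d$, $d\ge1$, with generator $L$. Thus $\ex^0[e^{i\xi\cdot X_t}]=e^{-t\psi(\xi)}$, where
$$
\psi(\xi)=\xi\cdot A\xi+\int_{\R^d}(1-\cos(\xi\cdot z))\,\nu(dz),
$$
$A$ is a non-negative definite matrix and $\nu$ is a symmetric L\'evy measure. Throughout the paper we suppose that $e^{-t\psi}\in L^1(\R^d)$ for all $t>0$, and that the resulting bounded continuous transition density $p(t,x)$ is strictly positive. The letter $C$ denotes positive constants which may change from line to line. The next condition is imposed only where we say so. It makes the positivity of $p$ automatic.

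\begin{assumption}\label{ass}
We have $\nu(dz)=\nu_0(dz)+w(z)dz$, where $\nu_0$ is a symmetric L\'evy measure with bounded support (possibly zero), and $w$ is an even, strictly positive, integrable function such that, for some constants $C_1,C_2$,
\begin{itemize}
\item[(1)] $w(x+z)\le C_1w(x)$ for all $x\in\R^d$ and $|z|\le1$;
\item[(2)] \emph{Direct jump property:} $w*w\le C_2w$.
\end{itemize}
\end{assumption}

\begin{example}
The rotationally invariant $\alpha$-stable process has $\nu(dz)=c|z|^{-d-\alpha}dz$, and we take $w(z)=c(1\vee|z|)^{-d-\alpha}$. Property (2) holds since one of $|y|$ and $|x-y|$ is at least $|x|/2$. More generally, if a L\'evy density satisfies condition (A1) of \cite{KS20}, we may take for $w$ its minimum with a large constant. This includes the relativistic stable processes, for which $-L=(-\Delta+m^{2/\alpha})^{\alpha/2}-m$. A Brownian component may be added in each case.
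\end{example}

Let $\Omega$ be the space of c\`adl\`ag paths $\R\to\R^d$, and $\cF_I$ the $\sigma$-field generated by $\omega(t)$, $t\in I$. We write $b^{x,y}_{[s,t]}$ for the bridge measure from $x$ at time $s$ to $y$ at time $t$, with total mass $p(t-s,y-x)$; see \cite{FPY,CU}. For $s<r<t$, its restriction to $\cF_{[s,r]}$ has density $p(t-r,y-\omega(r))$ with respect to the law of the process started from $x$ at time $s$.

\subsection{Feynman-Kac semigroups}

\begin{definition}[\textbf{Kato-decomposable potential}]
A Borel function $V$ is in the \emph{Kato class} $\cK$ if $\lim_{t\to0}\sup_x\ex^x\int_0^t|V(X_r)|dr=0$. It is \emph{Kato-decomposable} if $V_-\in\cK$ and $V_+\1_B\in\cK$ for every ball $B$.
\end{definition}

For stable processes this is the class used in \cite{KL12}. For such $V$, Khasminskii's lemma gives
\begin{equation}\label{eq:khas}
M(t):=\sup_x\ex^x\Big[e^{2\int_0^tV_-(X_r)dr}\Big]<\infty,\qquad t>0 .
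\end{equation}
The operators $T_tf(x)=\ex^x[e^{-\int_0^tV(X_r)dr}f(X_t)]$ form a strongly continuous symmetric semigroup $e^{-tH}$ on $L^2(\R^d)$, and this defines $H=-L+V$. Let $\lambda_0=\inf\Spec H$. We say that $H$ \emph{has a ground state} if $\lambda_0$ is an eigenvalue, isolated or not. Put
$$
Q^{x,y}_{[s,t]}(d\omega)=e^{-\int_s^tV(\omega(r))dr}\,b^{x,y}_{[s,t]}(d\omega),
$$
and denote the total mass of this measure by $u(t-s,x,y)$ or $u_{t-s}(x,y)$. By the Markov property,
\begin{equation}\label{eq:concat}
Q^{x,y}_{[s,t]}=\int_{\R^d}Q^{x,z}_{[s,r]}\otimes Q^{z,y}_{[r,t]}\,dz,\qquad s<r<t,
\end{equation}
where the two paths are concatenated. In particular, the Chapman-Kolmogorov equations for $u$ hold at every point.

We use the following standard facts; see \cite[Ch.~2]{DC}, \cite[Sect.~3.2]{CZ} and \cite[Sects.~2.3, 3.1]{KL12}. For every $t>0$ the function $u_t$ is the integral kernel of $T_t$, and it is symmetric, strictly positive, bounded and continuous. The operator $T_t$ maps bounded Borel functions to bounded continuous ones. By the Perron-Frobenius theorem, if $\lambda_0$ is an eigenvalue, then it is simple, and its normalized eigenfunction $\varphi_0$ can be chosen continuous and strictly positive.

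\begin{lemma}\label{lm:limit}
The functions $e^{\lambda_0t}u_t$, $t\ge2$, are uniformly bounded. As $t\to\infty$ they converge pointwise to $u_\infty$, where $u_\infty(x,y)=\varphi_0(x)\varphi_0(y)$ if $H$ has a ground state, and $u_\infty=0$ otherwise.
\end{lemma}

\begin{proof}
We have $e^{\lambda_0t}u_t(x,y)=e^{2\lambda_0}\big(u_1(x,\cdot),e^{-(t-2)(H-\lambda_0)}u_1(y,\cdot)\big)$ and $\|u_1(x,\cdot)\|_2^2=u_2(x,x)$. By the spectral theorem the contractions $e^{-r(H-\lambda_0)}$ converge strongly, as $r\to\infty$, to the projection onto $\ker(H-\lambda_0)$.
\end{proof}

\subsection{Gibbs measures}

For $N>0$ and $\bar\omega\in\Omega$, let $\mu_N(\cdot,\bar\omega)$ be the law of the path which agrees with $\bar\omega$ outside $(-N,N)$ and is distributed on $[-N,N]$ according to
$$
Q^{\bar\omega(-N),\bar\omega(N)}_{[-N,N]}\big/u_{2N}(\bar\omega(-N),\bar\omega(N)).
$$

\begin{definition}[\textbf{Gibbs measure}]
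A probability measure $P$ on $(\Omega,\cF_\R)$ is a \emph{Gibbs measure} for $V$ if it satisfies the DLR equations $P(E\,|\,\cF_{\R\setminus(-N,N)})=\mu_N(E,\cdot)$, $P$-a.s., for all $N>0$ and $E\in\cF_\R$.
\end{definition}

This is the definition of \cite{KL12}. It involves no stationarity or growth condition. We recall the usual way of constructing such measures.

\begin{lemma}\label{lm:bl}
Let $M_n$, $n=1,2,\dots$, be measures on $\R^{2d}$ such that
\begin{equation}\label{eq:bl}
\int u_{2n}\,dM_n=1,\qquad
M_n(dx,dy)=\Big(\int u_1(a,x)u_1(y,b)\,M_{n+1}(da,db)\Big)dx\,dy .
\end{equation}
Then there is a Gibbs measure whose restriction to $\cF_{[-n,n]}$ is $\int Q^{x,y}_{[-n,n]}\,M_n(dx,dy)$ for every $n$.
\end{lemma}

\begin{proof}
By \eqref{eq:concat} and \eqref{eq:bl} these are consistent probability measures on standard Borel spaces whose projective limit is $\Omega$. Hence they extend to a probability measure $P$. For $N<n$, apply \eqref{eq:concat} at the times $\pm N$. It shows that, given $\cF_{[-n,-N]\cup[N,n]}$, the path on $[-N,N]$ has the law prescribed by $\mu_N$. Now let $n\to\infty$.
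\end{proof}

If $H$ has a ground state, then $M_n=e^{2\lambda_0n}\varphi_0(x)\varphi_0(y)dx\,dy$ satisfies \eqref{eq:bl}. The resulting Gibbs measure is the \emph{$P(\phi)_1$-measure} $\mu$, as in \cite[Th.~5.4]{KL12}.

\section{A backward Harnack inequality for Feynman-Kac kernels}

\subsection{Decomposition of the semigroup}

In this section Assumption \ref{ass} holds and $V$ is Kato-decomposable. We use the classical separation of long jumps, which was recently applied to Feynman-Kac semigroups, for a different purpose, in \cite{KMPW}. Write $X=Y+Z$, where $Y$ has Gaussian matrix $A$ and L\'evy measure $\nu_0$, and $Z$ is an independent compound Poisson process with L\'evy density $w$. With $\sigma=\int w(z)dz$, put
$$
Wf=w*f,\qquad S_tf(x)=e^{-\sigma t}\,\ex^x\Big[e^{-\int_0^tV(Y_r)dr}f(Y_t)\Big].
$$
Thus $S_t$ is the contribution to $T_t$ of the event that $Z$ has no jump in $[0,t]$. These operators are bounded, symmetric and positivity preserving on $L^2(\R^d)$, and $S_tS_r=S_{t+r}$. Conditioning on the first jump of $Z$, and then on all its jumps, we get
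\begin{gather}
T_t=S_t+R_t,\qquad R_t:=\int_0^tS_aWT_{t-a}\,da,\label{eq:first}\\
T_t=S_t+\sum_{n\ge1}\int_{0<r_1<\dots<r_n<t}S_{r_1}WS_{r_2-r_1}W\cdots WS_{t-r_n}\,dr .\label{eq:dyson}
\end{gather}
For two operators we write $U\le U'$ if $Uf\le U'f$ a.e.\ whenever $0\le f\in L^2(\R^d)$. This relation is preserved by taking adjoints and by composing with positivity preserving operators.

\begin{lemma}\label{lm:absorb}
Let $0<\delta<t$. There are constants $c_1,c_2,c_3$, depending only on the process, $V_-$, $\delta$ and $t$, such that
\begin{itemize}
\item[(1)] $S_aW\le c_1W$ for $0\le a\le t$;
\item[(2)] $WT_a\le c_2W$ for $0\le a\le t$;
\item[(3)] $S_\delta\le c_3W$.
\end{itemize}
\end{lemma}

\begin{proof}
With $\kappa=\log C_1$, iteration of Assumption \ref{ass} (1) gives
\begin{equation}\label{eq:moderate}
w(x+z)\le C_1e^{\kappa|z|}w(x),\qquad x,z\in\R^d .
\end{equation}
Since $Y$ has bounded jumps, it has all exponential moments \cite[Th.~25.3]{Sat}. It is a martingale, so $\ex^0[e^{\theta|Y_a|}]\le\ex^0[e^{\theta|Y_t|}]<\infty$ for $a\le t$ and $\theta\ge0$. Restricting \eqref{eq:khas} to the event that $Z$ has no jump in $[0,a]$, we also have $e^{-\sigma a}\ex^x[e^{2\int_0^aV_-(Y_r)dr}]\le M(t)$.

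Let $f\ge0$. By \eqref{eq:moderate}, $Wf(Y_a)\le C_1e^{\kappa|Y_a-x|}Wf(x)$. The Schwarz inequality then gives
$$
S_aWf(x)\le C_1M(t)^{1/2}\big(\ex^0[e^{2\kappa|Y_t|}]\big)^{1/2}\,Wf(x),
$$
which is (1). By \eqref{eq:dyson}, (1) and the direct jump property,
$$
T_aW\le\sum_{n\ge0}\frac{a^n}{n!}(c_1W)^{n+1}\le c_1e^{tc_1C_2}W .
$$
Taking adjoints we obtain (2).

The characteristic exponent of $Y$ is at least $\psi-2\sigma$, so $Y$ has bounded densities $q(r,\cdot)$. From $q(\delta,\cdot)=q(\delta/2,\cdot)*q(\delta/2,\cdot)$, the exponential moments and \eqref{eq:moderate}, we get
$$
q(\delta,z)\le2\|q(\delta/2,\cdot)\|_\infty\,\pr^0\big(|Y_{\delta/2}|\ge|z|/2\big)\le Ce^{-2\kappa|z|}\le Cw(z)^2 .
$$
Let $u^*_\delta$ be the Feynman-Kac kernel of $X$ for the potential $-2V_-$, which is bounded. Apply the inequality $v\le hv^2+h^{-1}$ with $v=e^{\int_0^\delta V_-(Y_r)dr}$ and $h=w(Y_\delta-x)$. It gives
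$$
S_\delta f(x)\le\int_{\R^d}\Big(u^*_\delta(x,y)w(y-x)+\frac{q(\delta,y-x)}{w(y-x)}\Big)f(y)\,dy\le c_3Wf(x),
$$
which is (3).
\end{proof}

\subsection{Comparison of kernels at different times}

\begin{theorem}[\textbf{Backward Harnack inequality}]\label{th:harnack}
Let Assumption \ref{ass} hold, let $V$ be Kato-decomposable, and let $0<s<t$. There is a constant $K$, depending only on the process, $V_-$, $s$ and $t$, such that
$$
u(t,x,y)\le K\,u(s,x,y),\qquad x,y\in\R^d .
$$
\end{theorem}

\begin{proof}
Put $\delta=t-s$ and $\vartheta=s/t$. We bound both terms of \eqref{eq:first} by multiples of $R_s$. For $0<a<s$, Lemma \ref{lm:absorb} (3) and $S_{s-a}\le T_{s-a}$ give
$$
S_t=S_aS_\delta S_{s-a}\le c_3\,S_aWT_{s-a}.
$$
Averaging over $a$, we get $S_t\le(c_3/s)R_s$. For $0<a<t$, Lemma \ref{lm:absorb} (1) and (2) give
$$
S_aWT_{t-a}=S_{\vartheta a}\big(S_{(1-\vartheta)a}WT_{(1-\vartheta)(t-a)}\big)T_{s-\vartheta a}
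\le c_1c_2\,S_{\vartheta a}WT_{s-\vartheta a}.
$$
Integrating over $a$, we get $R_t\le(c_1c_2/\vartheta)R_s$. Since $R_s\le T_s$, it follows that $T_t\le KT_s$ with $K=(c_3+c_1c_2t)/s$. The inequality between the kernels thus holds almost everywhere, and by continuity everywhere.
\end{proof}

\section{Classification of Gibbs measures}

\subsection{Existence and uniqueness on the full path space}

The following criterion does not use Assumption \ref{ass}, and it allows either order of the two times.

\begin{theorem}[\textbf{General criterion}]\label{th:criterion}
Let $V$ be Kato-decomposable. Suppose that there are $s,t>0$ with $s\ne t$, and $K>0$, such that
\begin{equation}\label{eq:H}
u(t,x,y)\le K\,u(s,x,y),\qquad x,y\in\R^d .
\end{equation}
If $H$ has a ground state, then $\mu$ is the only Gibbs measure for $V$. Otherwise there is no Gibbs measure for $V$.
\end{theorem}

We will use the solution of the Hausdorff moment problem in two variables \cite{HS}. It says that if real numbers $c_{ij}$, $i,j\ge0$, satisfy
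\begin{equation}\label{eq:haus}
\sum_{i'=0}^k\sum_{j'=0}^l\binom{k}{i'}\binom{l}{j'}(-K)^{-i'-j'}c_{i+i',j+j'}\ge0
\quad\text{for all } i,j,k,l\ge0,
\end{equation}
then $c_{ij}=\int a^ib^j\,\pi(da,db)$ for a finite positive measure $\pi$ on $[0,K]^2$. In particular,
\begin{equation}\label{eq:mom}
2c_{11}\le c_{20}+c_{02},\qquad c_{10}^2\le c_{00}\,c_{20}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:criterion}]
Let $P$ be a Gibbs measure. We must show that $H$ has a ground state and that $P=\mu$. Adding a constant to $V$ does not change the kernels $\mu_N$, so we may assume that $\lambda_0=0$. Multiplying $\psi$ and $V$ by $|t-s|$, which is a linear change of time, we may also assume that $\eps:=t-s\in\{-1,1\}$.

\medskip
\noindent\emph{(Step 1)}
We describe $P$ by densities. For any $m,n\in\Z$ and $N>\max(|m|,|n|)$, define
\begin{equation}\label{eq:F}
F_{m,n}(x,y)=\int_\Omega\frac{u_{N+m}(\omega(-N),x)\,u_{N-n}(y,\omega(N))}{u_{2N}(\omega(-N),\omega(N))}\,P(d\omega)\in(0,\infty].
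\end{equation}
This does not depend on $N$. Indeed, for $N'>N$ the DLR equation on $[-N',N']$ and \eqref{eq:concat} show that $(\omega(-N),\omega(N))$ has the density
$$
(a,b)\mapsto u_{2N}(a,b)\int_\Omega\frac{u_{N'-N}(\omega(-N'),a)\,u_{N'-N}(b,\omega(N'))}{u_{2N'}(\omega(-N'),\omega(N'))}\,P(d\omega).
$$
When this is inserted in \eqref{eq:F}, the factor $u_{2N}(a,b)$ cancels, and integration over $a$ and $b$ gives \eqref{eq:F} with $N'$ in place of $N$.

For $m<n$, the DLR equations and \eqref{eq:concat} give
\begin{equation}\label{eq:rep}
P(E)=\iint F_{m,n}(x,y)\,Q^{x,y}_{[m,n]}(E)\,dx\,dy,\qquad E\in\cF_{[m,n]},
\end{equation}
and in particular
\begin{equation}\label{eq:norm}
\iint F_{m,n}(x,y)\,u_{n-m}(x,y)\,dx\,dy=1 .
\end{equation}
By Tonelli's theorem we also have
\begin{equation}\label{eq:evol}
F_{m,n}(x,y)=\iint u_k(x,a)\,F_{m-k,n+k}(a,b)\,u_k(b,y)\,da\,db,\qquad k\ge1 .
\end{equation}
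Let $G\subset\R^{2d}$ be the set on which all the $F_{m,n}$ with $m<n$ are finite. By \eqref{eq:norm} its complement has Lebesgue measure zero.

\medskip
\noindent\emph{(Step 2)}
We prove that on $G$, for $n-m\ge3$,
\begin{equation}\label{eq:convex}
2F_{m,n}\le F_{m-1,n-1}+F_{m+1,n+1},\qquad F_{m,n}^2\le F_{m-1,n}\,F_{m+1,n}.
\end{equation}
The kernel $u_s-K^{-1}u_{s+\eps}$ is non-negative by \eqref{eq:H}. Composing $k$ copies of it with $u_{r-ks}$, we obtain
\begin{equation}\label{eq:cm}
\sum_{i=0}^k\binom ki(-K)^{-i}\,u_{r+\eps i}(x,y)\ge0,\qquad k\ge0,\quad r>ks .
\end{equation}
Fix $(x,y)\in G$ and integers $m'<n'$, and put
$$
c_{ij}=F_{m'+\eps i,\,n'-\eps j}(x,y),\qquad i,j\ge0 .
$$
These numbers are finite. For $\eps=-1$ this follows from the definition of $G$. For $\eps=1$, \eqref{eq:cm} with $k=1$ and \eqref{eq:F} with large $N$ give $F_{m+1,n}\le KF_{m,n}$ for all $m,n\in\Z$, so that all the $F_{m,n}$ are finite on $G$.

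Given $i,j,k,l$, express all the terms of \eqref{eq:haus} by \eqref{eq:F} with one large $N$. The numerator of the integrand is then the product of two sums of the form \eqref{eq:cm}, with $r=N+m'+\eps i$ and $r=N-n'+\eps j$. Hence \eqref{eq:haus} holds, and so does \eqref{eq:mom}. The first inequality of \eqref{eq:mom} with $(m',n')=(m-\eps,n+\eps)$, and the second with $(m',n')=(m-\eps,n)$, give \eqref{eq:convex}.

\medskip
\noindent\emph{(Step 3)}
We show that $P$ is invariant under the unit time shift. Multiply the first inequality of \eqref{eq:convex} by $u_{n-m}$ and integrate. By \eqref{eq:norm} both sides give $2$. As $u_{n-m}>0$, the inequality is an equality almost everywhere. Thus for a.e.\ $(x,y)$ the function $k\mapsto F_{m+k,n+k}(x,y)$ is affine on $\Z$. It is also positive, so it is constant. We may therefore write
$$
F_{m,n}=\Phi_{n-m}\quad\text{a.e.},\qquad n-m\ge3,
$$
and the invariance follows from \eqref{eq:rep}.

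\medskip
\noindent\emph{(Step 4)}
We show that $\Phi_3\ge\Phi_4\ge\cdots$ a.e. By the second inequality of \eqref{eq:convex}, the ratios $\Phi_{n+1}/\Phi_n$ are non-decreasing in $n$. Their limit equals $\lim_n\Phi_n^{1/n}$, so it suffices to prove that this limit is at most $1$.

Let $0<\rho<1$. Since $\sup\Spec T_1=1$, there is a non-negative $f\in C_c(\R^d)$ with $\|f\|_2=1$ and $(f,T_1f)\ge\rho$. Jensen's inequality for the spectral measure of $f$ gives $(f,T_nf)\ge\rho^n$. For a ball $B$ there is $c>0$ such that $u_1(x,\cdot)\ge cf$ for all $x\in B$. Hence $u_n\ge c^2\rho^{n-2}$ on $B\times B$ for $n\ge3$, and \eqref{eq:norm} yields
$$
\iint_{B\times B}\Phi_n\,dx\,dy\le c^{-2}\rho^{2-n}.
$$
So $\sum_n\rho^{2n}\Phi_n<\infty$ a.e.\ on $B\times B$, and $\lim_n\Phi_n^{1/n}\le\rho^{-2}$ a.e.\ there. Letting $B\uparrow\R^d$ and $\rho\uparrow1$ proves the claim. Put $\Phi_\infty=\lim_n\Phi_n$.

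\medskip
\noindent\emph{(Step 5)}
We show that $H$ has a ground state. Let $B$ be a ball. Since $\Phi_3$ is integrable on $B\times B$, \eqref{eq:rep}, Lemma \ref{lm:limit} and dominated convergence give
$$
P(\omega(0)\in B,\ \omega(n)\in B)=\iint_{B\times B}\Phi_nu_n\,dx\,dy
\longrightarrow\iint_{B\times B}\Phi_\infty u_\infty\,dx\,dy .
$$
By Step 3 and the mean ergodic theorem, the Ces\`aro means of the left hand side converge to $\|\Pi\1_{\{\omega(0)\in B\}}\|^2_{L^2(P)}$, where $\Pi$ is the projection onto the functions invariant under the unit shift. Constants are invariant, so this is at least $P(\omega(0)\in B)^2$. Letting $B\uparrow\R^d$, we obtain
\begin{equation}\label{eq:mass}
\iint\Phi_\infty u_\infty\,dx\,dy\ge1 .
\end{equation}
In particular $u_\infty\ne0$. Thus $H$ has a ground state and $u_\infty(x,y)=\varphi_0(x)\varphi_0(y)$.

\medskip
\noindent\emph{(Step 6)}
By \eqref{eq:evol} and Step 4, for $n\ge3$, a.e.\ $(x,y)$ and all $k\ge1$,
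$$
\Phi_n(x,y)\ge\iint u_k(x,a)\,\Phi_\infty(a,b)\,u_k(b,y)\,da\,db .
$$
Let $k\to\infty$. Fatou's lemma, Lemma \ref{lm:limit} and \eqref{eq:mass} give $\Phi_n(x,y)\ge\varphi_0(x)\varphi_0(y)$. By \eqref{eq:rep}, $P\ge\mu$ on every $\cF_{[-n,n]}$. Both are probability measures, so $P=\mu$.
\end{proof}

We can now state the main result of the paper.

\begin{theorem}[\textbf{Classification of Gibbs measures}]\label{th:main}
Let Assumption \ref{ass} hold; in particular, $X$ may be the rotationally invariant $\alpha$-stable process, for any $d\ge1$ and $\alpha\in(0,2)$. Let $V$ be any Kato-decomposable potential. Then a Gibbs measure for $V$ exists if and only if $H$ has a ground state. In that case the $P(\phi)_1$-measure $\mu$ is the only Gibbs measure for $V$ on the full space $\Omega$.
\end{theorem}

\begin{proof}
Theorem \ref{th:harnack} gives \eqref{eq:H} with $s=1$ and $t=2$, and Theorem \ref{th:criterion} applies.
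\end{proof}

\begin{example}
Let $H=(-\Delta)^{\alpha/2}+V$. In each of the following cases $\mu$ is the only Gibbs measure on $\Omega$.
\begin{itemize}
\item[(1)] \emph{Potential well:} $d=1$, $\alpha\in[1,2)$ and $V=-a\1_{[-b,b]}$ with $a,b>0$. A ground state exists by \cite[Th.~V.1]{CMS}. This answers the question in \cite[Ex.~5.2]{KL12}.
\item[(2)] \emph{Slowly growing potentials:} $V$ is Kato-decomposable and tends to infinity at any rate, for instance $V(x)=\log\log(3+|x|)$. A ground state exists because $T_t$ is compact \cite[Lemma~3.2]{KL12}.
\item[(3)] \emph{Zero-energy ground states:} $V=-h^{-1}(-\Delta)^{\alpha/2}h$, where $h(x)=(1+|x|^2)^{-\kappa}$ and $d/4<\kappa<d/2$. This potential is bounded and vanishes at infinity \cite{KL20}, and $h$ is a multiple of the ground state. There is no spectral gap and $\varphi_0\notin L^1$, so neither uniqueness theorem of \cite{KL12} applies.
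\end{itemize}
\end{example}

\begin{example}[\textbf{Harmonic oscillator with jumps}]
The operator $-\frac12\Delta+\frac12|x|^2$ has uncountably many Gibbs measures. By Theorem \ref{th:main}, $-\frac12\Delta+\eta(-\Delta)^{\alpha/2}+\frac12|x|^2$ has exactly one, however small $\eta>0$ is.
\end{example}

The case $t<s$ of the criterion applies to diffusions.

\begin{corollary}\label{cor:BM}
Let $L=\frac12\Delta$ and $V\in\cK$. Then the conclusion of Theorem \ref{th:main} holds.
\end{corollary}

\begin{proof}
The Feynman-Kac kernels for $2V$ and $-V$ are bounded. The Schwarz inequality for the bridge measure therefore gives $u_1(x,y)\le Cp(1,y-x)^{1/2}$ and $p(4,y-x)^2\le Cu_4(x,y)$. Both $p(1,z)^{1/2}$ and $p(4,z)^2$ are constant multiples of $e^{-|z|^2/4}$. Hence $u_1\le Ku_4$, and Theorem \ref{th:criterion} applies.
\end{proof}

\begin{remark}
Corollary \ref{cor:BM} covers square wells and the Coulomb potential in $\R^3$. It thus contradicts Theorem 3.5 and Examples 2 and 4 of the preprint \cite{BW}, where infinitely many Gibbs measures are claimed for these potentials. The proof given there passes to a local limit in the expectation of an unbounded ratio of eigenfunctions without establishing uniform integrability, so it does not show that the limit measures are distinct. There is no conflict with the examples of Cox \cite{Cox}, whose potentials grow at infinity.
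\end{remark}

\subsection{Infinite volume limits}

In \cite{KL12} uniqueness on $\Omega$ was deduced from the convergence of $\mu_N(\cdot,\bar\omega)$ to $\mu$ for all boundary paths. Without AIUC the following holds instead.

\begin{theorem}[\textbf{Arbitrary boundary conditions}]\label{th:limit}
Let Assumption \ref{ass} hold and let $V$ be Kato-decomposable. Let $P_j=\mu_{N_j}(\cdot,\omega_j)$, where $N_j\to\infty$ and $\omega_j\in\Omega$ are arbitrary.
\begin{itemize}
\item[(1)] There are a subsequence and $\theta\in[0,1]$ such that, along this subsequence,
$$
\int_Eg(\omega(-n),\omega(n))\,dP_j\longrightarrow\theta\int_Eg(\omega(-n),\omega(n))\,d\mu
$$
for all $N>0$, $E\in\cF_{[-N,N]}$, integers $n>N$ and $g\in C_c(\R^{2d})$. If $H$ has no ground state, the limit is $0$.
\item[(2)] If the laws of $(\omega(-1),\omega(1))$ under $P_j$ are tight, then $H$ has a ground state, and $P_j(E)\to\mu(E)$ for all $N>0$ and $E\in\cF_{[-N,N]}$.
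\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{th:harnack}, \eqref{eq:cm} holds with $s=\eps=1$. For large $j$, let $F^j_{m,n}$ be the integrand of \eqref{eq:F} with $N=N_j$ and $\omega=\omega_j$. It satisfies $F^j_{m+1,n}\le KF^j_{m,n}$, and for $m<n$ it satisfies \eqref{eq:rep} and \eqref{eq:norm} with $P_j$ in place of $P$. Hence the measures $F^j_{m,n}dx\,dy$ are bounded on compact sets, uniformly in $j$. Along a subsequence they converge vaguely to Radon measures $F_{m,n}$, for all $m,n\in\Z$.

Let $0\le g\in C_c(\R^{2d})$ and $m<n$. The linear inequalities \eqref{eq:haus} survive integration against $g$ and passage to the limit. As in Step 2 above, $k\mapsto\int g\,dF_{m+k,n+k}$ is therefore convex on $\Z$. By \eqref{eq:norm} it is bounded, so it is constant. Write $F_{m,n}=\Phi_{n-m}$ and $\theta_n=\int u_n\,d\Phi_n$.

Along a further subsequence, the law of $(\omega(k))_{k\in\Z}$ converges weakly on the compact space $(\R^d\cup\{\infty\})^\Z$ to the law of a sequence $(\xi_k)$. For $m<n$, the law of $(\xi_m,\dots,\xi_n)$ restricted to $\{\xi_m\ne\infty,\ \xi_n\ne\infty\}$ is
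\begin{equation}\label{eq:skel}
\prod_{k=m}^{n-1}u_1(x_k,x_{k+1})\,\Phi_{n-m}(dx_m,dx_n)\,dx_{m+1}\cdots dx_{n-1}.
\end{equation}
To see this, test against $g(x_m,x_n)h(x_{m+1},\dots,x_{n-1})$, with $g\in C_c(\R^{2d})$ and $0\le h\le1$ continuous on the compactified space. The integral of $h\prod u_1$ over the middle variables is lower semicontinuous in $(x_m,x_n)$ by Fatou's lemma. The same is true for $1-h$, and the sum of the two integrals is $u_{n-m}$. So both are continuous, and vague convergence applies.

By \eqref{eq:skel}, the set $I=\{k:\xi_k\ne\infty\}$ is almost surely an interval of $\Z$, and it contains $m$ and $n$ with probability $\theta_{n-m}$. For fixed $n\ge1$ the events $\{\min I=m,\ m+n\in I\}$, $m\in\Z$, are disjoint, and each has probability $\theta_n-\theta_{n+1}$. Hence $\theta_n=\theta$ does not depend on $n$, and the events $\{-n,n\in I\}$, $n\ge1$, coincide almost surely.

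If $\theta=0$, all the $\Phi_n$ vanish. If $\theta>0$, comparison of \eqref{eq:skel} on $[-n,n]$ and on $[-n-1,n+1]$ shows that $M_n=\Phi_{2n}/\theta$ satisfies \eqref{eq:bl}. By Lemma \ref{lm:bl} and Theorem \ref{th:main}, $H$ then has a ground state and $\Phi_{2n}=\theta e^{2\lambda_0n}\varphi_0(x)\varphi_0(y)dx\,dy$. The function $(x,y)\mapsto Q^{x,y}_{[-n,n]}(E)$ is continuous, by \eqref{eq:concat} at the times $\pm N$ and the semicontinuity argument applied to $E$ and $E^c$. Thus (1) follows from \eqref{eq:rep}.

Under the assumption of (2) we have $\theta=\theta_2=1$. Letting $0\le g\uparrow1$ in (1), we get $\liminf P_j(E)\ge\mu(E)$ along the subsequence, and likewise for $E^c$. So every subsequence has a further subsequence along which $P_j(E)\to\mu(E)$.
\end{proof}

\begin{remark}
Convergence to $\mu$ for all boundary conditions forces AIUC, so it could not be used to prove Theorem \ref{th:main}. Indeed, suppose that $P_j(E)\to\mu(E)$ for all choices of $N_j$ and $\omega_j$, where $E=\{\omega(-1),\omega(1)\in B\}$ and $B$ is a ball with $\mu(E)>1/2$. Then there is $N>1$ such that $\mu_N(E,\bar\omega)\ge1/2$ for all $\bar\omega$. As $\1_B\le C\varphi_0$, this gives
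$$
u_{2N}(x,y)\le2\|u_2\|_\infty\,T_{N-1}\1_B(x)\,T_{N-1}\1_B(y)\le C\varphi_0(x)\varphi_0(y).
$$
\end{remark}

\section{Non-uniqueness without the direct jump property}

In this section $d=1$, $\gamma\ge0$ and
$$
Lf(x)=f''(x)+\int_\R\big(f(x-z)-f(x)\big)w_\gamma(z)\,dz,\qquad w_\gamma(z)=\frac{e^{-|z|}}{(1+|z|)^{\gamma}} .
$$
With $\nu_0=0$, these processes satisfy all our conditions except possibly the direct jump property.

\begin{theorem}[\textbf{Borderline decay of the L\'evy density}]\label{th:sharp}
The following hold.
\begin{itemize}
\item[(1)] If $\gamma>1$, then every Kato-decomposable potential has at most one Gibbs measure.
\item[(2)] Let $0\le\gamma<1$ and $\beta=(1-\gamma)/(2-\gamma)$. There is a continuous potential $V$, comparable to $|x|^\beta$ for large $|x|$, such that $H$ has a ground state and there is a Gibbs measure whose time shifts are pairwise distinct.
\end{itemize}
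\end{theorem}

We do not decide the case $\gamma=1$. For (2) we follow Cox \cite{Cox} in constructing an entrance law from infinity, and we control it by two moments, as is done for the harmonic oscillator in \cite[Ex.~1]{BW}. We prescribe the ground state so that the jumps of the transformed process produce an asymptotically linear drift.

Let $0\le\gamma<1$, so that $0<\beta\le1/2$ and $(1-\beta)(1-\gamma)=\beta$. Put $\ell(r)=r^\beta/\beta$. Fix a smooth, even, strictly positive function $\varphi$ such that $\varphi(x)=e^{-|x|+\ell(|x|)}$ for $|x|\ge1$, and define
$$
V=\frac{L\varphi}{\varphi},\qquad \widetilde Lf=\frac{(L-V)(\varphi f)}{\varphi},\qquad f_q(x)=(1+x^2)^{q/2},\qquad c=\Gamma(2-\gamma).
$$

\begin{lemma}\label{lm:drift}
The potential $V$ is continuous and comparable to $|x|^\beta$ for large $|x|$. For every $q\in(0,2]$ we have $|\widetilde Lf_q+cqf_q|\le Cf_{q-\beta}$ on $\R$.
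\end{lemma}

\begin{proof}
With $k(x,z)=\varphi(x-z)w_\gamma(z)/\varphi(x)$ we have
\begin{align*}
V(x)&=\frac{\varphi''(x)}{\varphi(x)}+\int_\R k(x,z)\,dz-\int_\R w_\gamma(z)\,dz,\\
\widetilde Lf(x)&=f''(x)+2\frac{\varphi'(x)}{\varphi(x)}f'(x)+\int_\R\big(f(x-z)-f(x)\big)k(x,z)\,dz .
\end{align*}
The functions $V$ and $\widetilde Lf_q$ are even and continuous, so it suffices to consider large $x\ge2$. Put $\eta=\ell'(x)=x^{\beta-1}$.

The functions $\varphi'/\varphi$ and $\varphi''/\varphi$ are bounded. For $z<0$ we have $k(x,z)\le e^{-|z|}$, since $\varphi$ decreases on $[1,\infty)$. Hence the local terms and the range $z<0$ contribute $O(1)$ to $V(x)$ and $O(x^{q-1})$ to $\widetilde Lf_q(x)$.

For $z>x/2$ we have
$$
k(x,z)\le Ce^{-2(z-x)_++\ell(|x-z|)-\ell(x)}\le Ce^{-(z-x)_+}\,e^{\ell(x/2)-\ell(x)} .
$$
So the contributions of this range decay faster than any power of $x$.

For $0<z\le x/2$ we have $k(x,z)=(1+z)^{-\gamma}e^{-D}$, where $D=\ell(x)-\ell(x-z)$ satisfies $\eta z\le D\le2\eta z$ and $D-\eta z\le Cx^{\beta-2}z^2$. Therefore
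$$
0\le z^{-\gamma}e^{-\eta z}-k(x,z)\le C\big(z^{-\gamma-1}+x^{\beta-2}z^{2-\gamma}\big)e^{-\eta z}.
$$
For $j=0,1,2,3$ we have
$$
\int_0^\infty z^{j-\gamma}e^{-\eta z}dz=\Gamma(j+1-\gamma)\,x^{\beta+j(1-\beta)} ,
$$
and since $\eta x=x^\beta$, the part of this integral over $z>x/2$ decays faster than any power of $x$. Using $\beta\le1-\beta$, we conclude that
$$
\int_0^{x/2}k\,dz=O(x^\beta),\qquad
\int_0^{x/2}zk\,dz=cx+O(x^{1-\beta}),\qquad
\int_0^{x/2}z^2k\,dz=O(x^{2-\beta}).
$$
For large $x$ the first of these integrals is at least $e^{-2}\int_0^{1/\eta}(1+z)^{-\gamma}dz\ge e^{-2}2^{-\gamma}x^\beta$. This proves the claim on $V$. The claim on $\widetilde Lf_q$ follows because $f_q(x-z)-f_q(x)=-zf_q'(x)+O(x^{q-2}z^2)$ for $0<z\le x/2$, and $xf_q'(x)=qf_q(x)+O(x^{q-2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
If $\gamma>1$, then
$$
w_\gamma*w_\gamma(x)\le e^{-|x|}\int_\R(1+|y|)^{-\gamma}(1+|x-y|)^{-\gamma}dy\le Cw_\gamma(x),
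$$
and (1) follows from Theorem \ref{th:main}. We prove (2) for the potential of Lemma \ref{lm:drift}. It is continuous and bounded below, hence Kato-decomposable.

\medskip
\noindent\emph{(Step 1)}
Put $\widetilde T_tf=\varphi^{-1}T_t(\varphi f)$. For $0\le q\le2$ the function $\varphi f_q$ and its first two derivatives are bounded, and so is $(L-V)(\varphi f_q)$. It\^o's formula, applied to $e^{-\int_0^tV(X_r)dr}(\varphi f_q)(X_t)$, gives
\begin{equation}\label{eq:dynkin}
\widetilde T_tf_q=f_q+\int_0^t\widetilde T_r\widetilde Lf_q\,dr .
\end{equation}
For $q=0$ this says that $T_t\varphi=\varphi$. Thus $\widetilde T_t$ is a Markov semigroup, and it preserves the bounded continuous functions. By Schur's test $\|T_t\|\le1$, so $\lambda_0=0$ and $\varphi/\|\varphi\|_2$ is the ground state.

Let $U_1=f_1+f_{1-\beta/2}$ and $U_2=2f_2-f_{2-\beta/2}$, so that $f_i\le U_i\le2f_i$. By Lemma \ref{lm:drift},
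$$
\widetilde LU_1+cU_1=\tfrac{c\beta}2f_{1-\beta/2}+O(f_{1-\beta})\ge-C,\qquad
\widetilde LU_2+2cU_2=-\tfrac{c\beta}2f_{2-\beta/2}+O(f_{2-\beta})\le C .
$$
In view of \eqref{eq:dynkin} these are differential inequalities for $t\mapsto\widetilde T_tU_i(x)$. Integrating them, we get, with $C$ independent of $t\ge0$,
\begin{equation}\label{eq:moments}
\widetilde T_tf_1\ge\tfrac12e^{-ct}f_1-C,\qquad \widetilde T_tf_2\le2e^{-2ct}f_2+C .
\end{equation}

\medskip
\noindent\emph{(Step 2)}
For integers $j\ge1$ and $t>-j$, define probability measures by $\pi^j_t(f)=\widetilde T_{j+t}f(e^{cj})$. By \eqref{eq:moments},
$$
\pi^j_t(f_1)\ge\tfrac12e^{-ct}-C,\qquad \pi^j_t(f_2)\le4e^{-2ct}+C .
$$
The second bound gives tightness. So along a subsequence $\pi^j_{-n}$ converges weakly for every integer $n\ge1$. Since $\pi^j_{t+r}=\pi^j_t\widetilde T_r$, the weak limit $\pi_t$ exists for every $t\in\R$, and $\pi_{t+r}=\pi_t\widetilde T_r$. As $f_2=f_1^2$, the second bound also makes $f_1$ uniformly integrable. Therefore
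\begin{equation}\label{eq:escape}
\tfrac12e^{-ct}-C\le\pi_t(f_1)<\infty,\qquad t\in\R .
\end{equation}

The measures $M_n(dx,dy)=\varphi(x)^{-1}\pi_{-n}(dx)\,\varphi(y)dy$ satisfy \eqref{eq:bl}. Lemma \ref{lm:bl} gives a Gibbs measure $P$, under which $\omega(t)$ has law $\pi_t$. Every time shift of $P$ is again a Gibbs measure. If two different shifts coincided, then $t\mapsto\pi_t(f_1)$ would be periodic. This is impossible, because by \eqref{eq:escape} this function is finite and tends to infinity as $t\to-\infty$.
\end{proof}

\end{document}
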